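# The q-Miura transformation for Kac–Moody groups and Kirillov–Reshetikhin characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the discrete q-Miura transformation for every symmetric Kac–Moody group, every admissible diagram automorphism and every twisted Coxeter element. We prove that principal minors of products of consecutive Steinberg factors are q-characters of simple modules, among them all Kirillov–Reshetikhin modules. This extends the Frenkel–Reshetikhin Miura theorem from finite type to all symmetrizable types. We also obtain a closed formula for these characters, and T-systems beyond the tamely laced case.

## 1. Previous results and what is new

Frenkel and Reshetikhin conjectured that the difference Miura transformation computes the fundamental q-characters [FR, §8.7]. The best results known to me are the following.

- Francone and Leclerc proved the discrete conjecture in types ADE for every Coxeter element. In these types they also identified Kirillov–Reshetikhin (KR) classes with minors [FL1, FL2].
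- Zeitlin gave a proof by screening operators and extended the theorem to types B, C, F, G [Z, Theorem 1.1]. His theorem concerns fundamental modules, and treats one twisted Coxeter element in each of these four types.
- Hernandez developed q-characters for quantum affinizations of Kac–Moody algebras [H1]. He proved the T-system for *tamely laced* Cartan matrices, those for which $C_{ij}<-1$ implies $d_i=-C_{ji}=1$, where $(d_i)$ is the minimal symmetrizer ([H2, Theorem 6.10]; see [KNS]). I know of no Miura theorem for Kac–Moody groups of infinite type.

Theorem A below contains [Z, Theorem 1.1] and goes beyond it in four ways.

1. It covers **every symmetrizable generalized Cartan matrix**.
2. It covers **every twisted Coxeter element**. This is new already in types B, C, F, G.
3. It covers **all KR modules**. Their T-system follows, for example for the quantum toroidal algebras of type $A_{2n}^{(2)}$, $n\ge2$, which are not tamely laced.
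4. It gives the characters explicitly. In finite type each is **a single generalized minor** of a product of Miura factors. In infinite type it is a limit of such minors.

Two points about scope should be noted. First, in infinite type the characters are formal series, and uniqueness of the gauge transformation is proved under a boundedness condition.

Second, the quantum algebra is determined by the Miura datum. It can be taken to be the standard Drinfeld–Jing quantum affinization exactly when

$$C_{ij}<-1\ \Longrightarrow\ C_{ji}=-1. \tag{H}$$

Condition (H) holds for all tamely laced matrices, for all finite types, and for all affine types except $A_1^{(1)}$. When (H) fails, the algebra has root monomials of the "fractional quiver" kind of Kimura and Pestun [KP]. We prove the representation theory we need for all these algebras.

As in [Z], we combine screening invariance with uniqueness of the dominant monomial. The reduction and the dominance argument in [Z] rely on finiteness of the root system. We replace them by a contraction estimate (Lemma 3) and an explicit expression (10) for the minors.

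## 2. Statement of the theorem

### 2.1. Data and groups

A *datum* consists of:

- a finite graph $\Gamma$ without loops, possibly with multiple edges, with symmetric Cartan matrix $a(v,v')$;
- an automorphism $\sigma$ of $\Gamma$ such that no edge joins two vertices of one orbit;
- any ordered set $I=\{1,\dots,\ell\}$ of orbit representatives.

The last choice is that of a twisted Coxeter element. Let $o_i$ be the size of the orbit of $i$, and put
$$C_{ji}=\sum_{l=0}^{o_i-1}a(j,\sigma^l i).$$
Then $o_jC_{ji}=o_iC_{ij}$. Every symmetrizable generalized Cartan matrix arises in this way [L, §14.1].

Let $\mathfrak g$ be the derived Kac–Moody algebra of $\Gamma$, with lowering generators $\mathsf f_v$ and simple reflections $\tau_v$. For a dominant weight $\lambda=\sum\lambda_v\omega_v$, let $V(\lambda)$ be the integrable simple module with highest vector $\mathbf v_\lambda$.

Let $D$ be a commutative $\mathbb C$-algebra. The group $N(D)=\exp\prod_{\beta>0}(\mathfrak g_\beta\otimes D)$ acts faithfully on $\bigoplus_\lambda V(\lambda)\otimes D$. We work in the group of operators generated by $N(D)$ and the rank-one groups $\varphi_v(\mathrm{SL}_2(D))$. The automorphism $\sigma$ acts on this group. Let $\Delta_\lambda(g)$ be the coefficient of $\mathbf v_\lambda$ in $g\mathbf v_\lambda$.

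Write $x_{\pm v}$ for the upper and lower unipotent one-parameter subgroups at $v$, and put
$$P_v(y)=\varphi_v\begin{pmatrix}y&0\\1&y^{-1}\end{pmatrix},\qquad X_v(T)=\varphi_v\begin{pmatrix}T&-1\\1&0\end{pmatrix},\qquad \dot\tau_v=X_v(0).$$

Let $N_v\subset N$ be the kernel of the $\alpha_v$-coordinate. Then $N=x_v(D)\ltimes N_v$, and $\varphi_v(\mathrm{SL}_2(D))$ normalizes $N_v$. For $\theta\in D^\Gamma$, let $[\theta]$ be the endomorphism of $N(D)$ that multiplies $\mathfrak g_\beta$ by $\theta^\beta$. We write $[z]_v$ when $\theta_v=z$ and all other entries are $1$.

### 2.2. Miura sequences

Let $y_{i,k}$, for $i\in I$ and $k\in\mathbb Z$, be independent variables, and put
$$M_k=P_1(y_{1,k})\cdots P_\ell(y_{\ell,k}).$$
Give $(i,k)$ the *position* $s=(k+1)\ell-i$ and the *colour* $v_s=\sigma^{-k}(i)$, and write $y_s=y_{i,k}$. The next position of the same colour is $s^+=s+\ell o_i$. Let $s(v)$ be the first position $\ge s$ of colour $v$. Define
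$$z_s=y_s^{-1}y_{s^+}^{-1}\prod_{s<n<s^+}y_n^{-a(v_n,v_s)},\qquad \theta_{s,v}=y_{s(v)}^{-1}\prod_{s\le n<s(v)}y_n^{-a(v_n,v)}. \tag{1}$$
The $z_s$ are multiplicatively independent, because their last variables $y_{s^+}$ are distinct.

Let $\mathcal R$ be the ring of series $\sum_{d\ge0}F_d$, where $F_d\in\mathbb C[z]$ is homogeneous of degree $d$. Let $\widehat{\mathcal Y}$ be the ring of finite sums of Laurent monomials in the $y_s$ times elements of $\mathcal R$. A sequence $(g_k)$ in $N(\widehat{\mathcal Y})$ is *tempered* if
$$\sigma^{1-k}(g_k)\in[\theta_{k\ell}]\,N(\mathcal R)\quad\text{for all }k.$$

### 2.3. The quantum loop algebra of a datum

Fix $q\in\mathbb C^\times$, not a root of unity, and put $q_i=q^{o_i}$. Take variables $Y_{i,b}$ for $i\in I$ and $b\in\mathbb C^\times$, and identify $y_{i,k}=Y_{i,q^{2k}}$. Put
$$A_{i,b}=Y_{i,bq_i^{-1}}Y_{i,bq_i}\prod_{j\ne i}\ \prod_{l\in J_{ij}}Y_{j,\,bq^{2l-o_i}}^{\,a(j,\sigma^li)}, \tag{2}$$
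where $J_{ij}=\{1,\dots,o_i\}$ for $j>i$ and $J_{ij}=\{0,\dots,o_i-1\}$ for $j<i$. At the position $s$ of $(i,k)$ we then have $z_s=A_{i,q^{2k}q_i}^{-1}$.

For a Laurent monomial $m=\prod Y_{i,b}^{m_{i,b}}$, set
$$\Psi_j(m)(t)=\prod_b\Big(q_j\frac{1-bq_j^{-1}t}{1-bq_jt}\Big)^{m_{j,b}},\qquad \gamma_{ji}=\Psi_j(A_{i,1}).$$
The functions $\Psi_j(m)$ determine $m$. The monomial $m$ is *dominant* if all $m_{i,b}\ge0$.

The algebra $U$ is generated by $e_{i,n},f_{i,n}$ for $n\in\mathbb Z$, and by the coefficients of series $\phi_i^\pm(t)\in U[[t^{\pm1}]]$. These coefficients commute with each other, and the constant terms of $\phi_i^+$ and $\phi_i^-$ are mutually inverse. For a Laurent polynomial $Q=\sum Q_nw^n$, write $e_i(Q)=\sum Q_ne_{i,n}$, and define $f_i(Q)$ likewise. The remaining relations are
$$\phi_j^\pm(t)e_i(Q)=e_i\big(\gamma_{ji}(tw)Q\big)\phi_j^\pm(t),\qquad \phi_j^\pm(t)f_i(Q)=f_i\big(\gamma_{ji}(tw)^{-1}Q\big)\phi_j^\pm(t), \tag{3}$$
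$$[e_i(Q),f_j(Q')]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\,\mathrm{CT}_w\Big(QQ'\big(\phi_i^+(1/w)-\phi_i^-(1/w)\big)\Big). \tag{4}$$
Here (3) is expanded in $t^{\pm1}$, and $\mathrm{CT}$ denotes the constant term.

Let $L(m)$ be the simple $\mathbb N^I$-graded module generated by a vector $\mathbf 1$ with $e_{i,n}\mathbf 1=0$ and $\phi_i^\pm\mathbf 1=\Psi_i(m)\mathbf 1$. It is constructed in Section 6. Its q-character is
$$\chi_q(L(m))=\sum_{m'}\dim L(m)_{m'}\;m',$$
where $L(m)_{m'}$ is the joint generalized eigenspace on which each $\phi_j^\pm$ has eigenvalue $\Psi_j(m')$. The KR modules are the $L(Y_{i,b}Y_{i,bq_i^2}\cdots Y_{i,bq_i^{2n-2}})$.

Call the datum *standard* if some relabelling $(i,b)\mapsto(i,bq^{\xi_i})$ turns (2) into the usual root monomials
$$Y_{i,bq_i^{-1}}Y_{i,bq_i}\prod_{j\ne i}\ \prod_{n=0}^{-C_{ji}-1}Y_{j,\,bq_j^{C_{ji}+1+2n}}^{-1}. \tag{5}$$
After the corresponding rescaling of the currents, (3) and (4) are then Drinfeld's relations. The Drinfeld–Jing quantum affinization of $C$ satisfies them, so its simple highest weight modules [H1] restrict to our $L(m)$, with the same q-characters.

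**Proposition 1.** *A symmetrizable matrix $C$ comes from a standard datum if and only if it satisfies* (H). *If* (H) *holds and the Dynkin diagram of $C$ is a tree, then every datum giving $C$ is standard.*

### 2.4. Main theorem

**Theorem A.** *Fix any datum.*

**(i)** *There is a unique tempered sequence $(g_k)$ such that every $S_k=g_{k+1}M_k\sigma(g_k)^{-1}$ has the Steinberg form*
$$S_k=X_1(T_{1,k})\cdots X_\ell(T_{\ell,k}).$$

*Write $T_s=T_{i,k}$, $\mathbf X_s=X_{v_s}(T_s)$ and $\mathbf P_s=P_{v_s}(y_s)$.*

**(ii)** *Let $\lambda$ be dominant, let $p\le r$, and put $m=\prod_{s=p}^r y_s^{\lambda_{v_s}}$. Then*
$$\Delta_\lambda(\mathbf X_r\mathbf X_{r-1}\cdots\mathbf X_p)=\chi_q(L(m)).$$
*In particular $T_{i,k}=\chi_q(L(y_{i,k}))$. Fundamental weights $\lambda$ give all KR modules, up to a common spectral shift.*

**(iii)** *The $T_s$ are algebraically independent. The characters $\chi_q(L(m'))$, with $m'$ a dominant monomial in the $y_s$, form a $\mathbb Z$-basis of $\mathbb Z[T_s: s\in\mathbb Z]$.*

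**(iv)** *With $m$ as in* (ii), *put $\dot w_n=\dot\tau_{v_n}\cdots\dot\tau_{v_{r+1}}$. If $C$ is indecomposable of infinite type, then*
$$\chi_q(L(m))=\lim_{n\to\infty}\Delta_\lambda\big(\dot w_n^{-1}\,\mathbf P_n\mathbf P_{n-1}\cdots\mathbf P_p\big), \tag{6}$$
*where each degree in the $z_s$ stabilizes.*

*If $\Gamma$ is of type ADE, reorder commuting letters after position $r$ so that a reduced word for $w_0$ comes first. This is possible, and no reordering is needed when $\sigma\ne1$. Then* (6) *holds without a limit, at $n=r+\operatorname{length}(w_0)$. In this case* (i) *holds without temperedness, for units $y_s$ in any commutative $\mathbb C$-algebra.*

Let $W_v[p,r]$ be the KR character in (ii) for $\lambda=\omega_v$. It is $1$ for an empty interval.

**Corollary B (T-system).** *If $p<r$ and $v_p=v_r=v$, then*
$$W_v[p,r-1]\,W_v[p+1,r]=W_v[p,r]\,W_v[p+1,r-1]+\prod_{v'\ne v}W_{v'}[p,r]^{-a(v',v)}.$$
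*The last product is the character of a simple module.*

### 2.5. Results used

Besides basic Kac–Moody theory [K], we use the following facts.

**(F1)** [CP], [FR, §4] For $U_q(L\mathfrak{sl}_2)$, a simple module with dominant highest monomial is finite-dimensional. The q-character is multiplicative on tensor products. The character of any finite-dimensional type-one module is a polynomial in the $Y_b+Y_{bq^2}^{-1}$. A KR module with highest monomial $Y_{b'}Y_{b'q^2}\cdots Y_b$ has character equal to this monomial times $1+A_{bq}^{-1}+A_{bq}^{-1}A_{bq^{-1}}^{-1}+\cdots$.

**(F2)** [FM, Proposition 5.2] On $\mathbb C[y_n^{\pm1}:n\in\mathbb Z]$ consider the derivation $\sum_n\psi_ny_n\partial/\partial y_n$, where $\psi_0=1$ and $\psi_{n+1}=y_ny_{n+1}\psi_n$. Its kernel is generated by the $y_n+y_{n+1}^{-1}$.

**(F3)** Let $\Gamma$ be of type ADE, and let $c$ be a word with one letter from each $\sigma$-orbit. If $\sigma\neq1$, the word $c\,\sigma(c)\,\sigma^2(c)\cdots$ begins with a reduced word for $w_0$ ([OS]; [FO, Theorem 2.2]). If $\sigma=1$, the same holds after finitely many interchanges of adjacent commuting letters [S, §4].

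Fact (F3) is used only for the finite-type part of (iv).

## 3. Proof of Proposition 1

Suppose the matrix of a datum satisfies (H), and let $i<j$ be adjacent nodes. Then $\mu=\min(o_i,o_j)$ divides both $o_i$ and $o_j$. The sequence $a(j,\sigma^li)$ has period $\mu$, and its sum over a period is $-1$. So it has exactly one nonzero term with $1\le l\le\mu$, say at $l=l_0$, and that term is $-1$.

By (2), the $Y_j$-factors of $A_{i,b}$ are those of (5) with parameters multiplied by $q^{2l_0-\mu}$. The $Y_i$-factors of $A_{j,b}$ are shifted by the inverse factor. Hence the datum is standard whenever the equations
$$\xi_i-\xi_j=2l_0-\mu$$
are solvable. On a tree they always are. For the data in [Z] one has $l_0=\mu$, and the $\xi_i$ are the heights used there.

Now let $C$ be any matrix satisfying (H), with symmetrizer $(d_i)$. Put $d_{ij}=\min(d_i,d_j)$. Take vertices $(i,n)$ with $n\in\mathbb Z/2d_i$. Join $(i,n)$ to $(j,n')$ when $C_{ij}<0$ and $n-n'\equiv d_{ij}\pmod{2d_{ij}}$. Let $\sigma(i,n)=(i,n+1)$, and take the representatives $(i,0)$. This datum has matrix $C$, and $2l_0=\mu$ on every edge. So it is standard, with $q_i=(q^2)^{d_i}$.

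Conversely, take a standard datum. Comparing the extreme $Y_j$-parameters in (2) and (5) gives $o_j(-C_{ji}-1)\le o_i-1$. If both $C_{ij}$ and $C_{ji}$ were at most $-2$, we would get $o_j<o_i$ and $o_i<o_j$. ∎

## 4. Reduction to Steinberg form

**Lemma 2.** *Let $u\in N(D)$, let $v^1,\dots,v^n$ be distinct vertices, and let $y^1,\dots,y^n$ be units. There are unique $T^1,\dots,T^n\in D$ and $u'\in N(D)$ with*
$$u\,P_{v^1}(y^1)\cdots P_{v^n}(y^n)=X_{v^1}(T^1)\cdots X_{v^n}(T^n)\,u'.$$

*Proof.* Write $u=x_v(c)u_0$ with $u_0\in N_v$. The $\mathrm{SL}_2$ identity $x_v(c)P_v(y)=X_v(y+c)x_v(y^{-1})$ gives
$$uP_v(y)=X_v(y+c)\cdot x_v(y^{-1})\,P_v(y)^{-1}u_0P_v(y). \tag{7}$$
Iterating (7) proves existence.

The function $\Delta_{\omega_v}$ is invariant under right multiplication by $N$. For $v'\ne v$ it is invariant under left and right multiplication by $\varphi_{v'}(\mathrm{SL}_2)$. So $T^j$ is the value of $\Delta_{\omega_{v^j}}$ on the left side. This proves uniqueness. ∎

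Apply $\sigma^{-k}$ to the equation $g_{k+1}M_k=S_k\sigma(g_k)$. By Lemma 2, its solutions correspond, through $u_{k\ell}=\sigma^{1-k}(g_k)$, to the sequences $(u_s)$ in $N$ with
$$u_{s+1}\mathbf P_s=\mathbf X_su_s\qquad(s\in\mathbb Z). \tag{8}$$
In (8), the element $u_{s+1}$ determines both $T_s$ and $u_s$.

Put $u_s=[\theta_s]\bar u_s$, and let $v=v_s$. From (1),
$$\theta_{s,v}=y_s^{-1},\qquad y_s^{-a(v,v')}\theta_{s+1,v'}=\theta_{s,v'}\,z_s^{\delta_{vv'}}.$$
For a tuple of units, $[\theta]$ is conjugation by the operator acting on $V(\lambda)_{\lambda-\beta}$ as $\theta^{-\beta}$. This conjugation preserves $\Delta_\lambda$ and sends $x_{-v}(c)$ to $x_{-v}(\theta_v^{-1}c)$.

Since $P_v(y)=\alpha_v^\vee(y)x_{-v}(y)$, formula (7) now reads $\bar u_s=\Phi_s(\bar u_{s+1})$, where
$$\Phi_s\big(x_v(c)u_0\big)=x_v(1)\cdot x_{-v}(-1)\,\big([z_s]_vu_0\big)\,x_{-v}(1)\qquad(v=v_s,\ u_0\in N_v). \tag{9}$$
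Root strings are finite. Hence each coordinate of $\log\Phi_s(u)$ is a polynomial over $\mathbb C[z]$ in finitely many coordinates of $\log u$.

For a vertex $v$, let $\mathfrak m_v\subset\mathbb C[z]$ be the ideal generated by the $z_s$ with $v_s\ne v$. Put $H=2\ell\max_io_i$. Any $H/2$ consecutive positions contain every colour.

**Lemma 3 (contraction).** *Let $D$ be a commutative $\mathbb C[z]$-algebra, and let $v$ be any vertex. If $n-s+1\ge dH$, then $\Phi_s\circ\cdots\circ\Phi_n(u)$ is independent of $u\in N(D)$ modulo $\mathfrak m_v^dD$.*

*Proof.* First take $d=1$, and assume $\mathfrak m_vD=0$. For $J\subset\Gamma$, let $N^J$ be the subgroup corresponding to the roots supported on $J$.

If $v'=v_s\ne v$, then $z_s=0$. The map $[0]_{v'}$ projects $N$ onto $N^{\Gamma\setminus\{v'\}}$, and this subgroup commutes with $x_{-v'}$. Therefore $\Phi_s(u)=x_{v'}(1)\,[0]_{v'}u$.

Apply the maps successively to two inputs, and follow the quotient $\delta=u^{-1}u'$ of the two current values. After the first step of colour $v$, both values have $\alpha_v$-coordinate $1$, so $\delta\in N_v$. Suppose now that $\delta\in N_v\cap N^J$ with $v\in J$.

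- A step of colour $v$ replaces $\delta$ by $x_{-v}(-1)([z_s]_v\delta)x_{-v}(1)$. This again lies in $N_v\cap N^J$.
- A step of colour $v'\ne v$ replaces $\delta$ by $[0]_{v'}\delta$. This lies in $N_v\cap N^{J\setminus\{v'\}}$.

After $H$ steps, $\delta$ lies in $N_v\cap N^{\{v\}}=\{1\}$. This proves the case $d=1$.

Apply this case to an input whose coordinates are indeterminates. It shows that a composite of $H$ consecutive maps is a polynomial map whose nonconstant coefficients all lie in $\mathfrak m_v$. Such a map turns a congruence modulo $\mathfrak m_v^{d-1}D$ into a congruence modulo $\mathfrak m_v^dD$. The lemma follows by induction on $d$. ∎

**Proof of Theorem A(i).** By Lemma 3, the limit
$$\bar u_s=\lim_{n\to\infty}\Phi_s\circ\cdots\circ\Phi_n(1)$$
exists in $N(\mathcal R)$. It satisfies $\bar u_s=\Phi_s(\bar u_{s+1})$, so it gives a tempered solution.

For any tempered solution, all $\bar u_s$ lie in $N(\mathcal R)$, and $\bar u_s=\Phi_s\circ\cdots\circ\Phi_n(\bar u_{n+1})$ for every $n\ge s$. Lemma 3 with $D=\mathcal R$ shows that $\bar u_s$ equals the limit above. ∎

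## 5. Screening invariance of the minors

### 5.1. The spaces $\mathcal K(m)$

Let $\mathcal A$ be the monoid generated by all the $A_{i,b}^{-1}$. For each coset $b_0q^{2\mathbb Z}$, the variables $Y_{i,b_0q^{2k}}$ form a copy of the sequence $(y_s)$. The monomials $A^{-1}_{i,b_0q^{2k}q_i}$ form the matching copy of $(z_s)$. So $\mathcal A$ is a free commutative monoid. The *degree* of $m\mathbf a\in m\mathcal A$ is the number of factors of $\mathbf a$.

A *string* is a set of variables $\Sigma=\{Y_{i,bq_i^{2n}}:n\in\mathbb Z\}$. The strings that meet $\{y_s\}$ are the sets $\{y_s:v_s=v\}$. A monomial $m'$ is *$\Sigma$-dominant* if its exponents on $\Sigma$ are nonnegative. For such a monomial put
$$E_\Sigma(m')=m'\prod_{Y_{i,b}\in\Sigma}\big(1+A_{i,bq_i}^{-1}\big)^{m'_{i,b}}.$$

Let $\mathcal K(m)$ be the vector space of series that, for every string $\Sigma$, can be written as $\sum c_{m'}E_\Sigma(m')$. Here the $m'\in m\mathcal A$ are $\Sigma$-dominant, and finitely many occur in each degree. Clearly $\mathcal K(m)\mathcal K(m')\subset\mathcal K(mm')$. Also $\mathcal K(m')\subset\mathcal K(m)$ when $m'\in m\mathcal A$.

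We will use the following observation twice. If a finite sum $\sum c_{m'}E_\Sigma(m')$ is supported in $m\mathcal A$, then every $m'$ with $c_{m'}\neq0$ lies in $m\mathcal A$. Indeed, order monomials by $m'\mathbf a\le m'$ for $\mathbf a\in\mathcal A$. The maximal $m'$ with $c_{m'}\ne0$ cannot cancel, and all the others lie below them.

**Lemma 4.** (a) *An element of $\mathcal K(m)$ is determined by the coefficients of its dominant monomials.*

(b) *Let $m$ be a monomial in $y_p,\dots,y_r$. If $\mathbf a\in\mathcal A$ and $m\mathbf a$ is dominant, then $\mathbf a$ is a product of $z_s$ with $p\le s<s^+\le r$. There are finitely many such $\mathbf a$.*

*Proof.* (a) In a nonzero element, a monomial of least degree is one of the $m'$ in each $\Sigma$-expansion. So it is dominant.

(b) This is the right-negativity argument of [FM]. In each copy of $(z_s)$ that contributes to $\mathbf a$, take the factor with the largest $s^+$. Its last variable has negative exponent in $\mathbf a$. The same holds for the first variable of the factor with the smallest $s$. Both variables must therefore occur in $m$, which gives the first claim.

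Nonnegativity of the exponent of $y_{s^+}$ bounds the multiplicity of $z_s$ in terms of the multiplicities of the $z_n$ with $n^+>s^+$. Descending induction on $s^+$ gives finiteness. ∎

### 5.2. The minors

**Proposition 5.** *With the notation of Theorem* A(ii), *the minor $F=\Delta_\lambda(\mathbf X_r\cdots\mathbf X_p)$ lies in $\mathcal K(m)$. Its only dominant monomial is $m$, with coefficient $1$.*

*Proof.* **Step 1: dominant monomials.** By (8), $F=\Delta_\lambda(u_{r+1}\mathbf P_r\cdots\mathbf P_p)$. Write $\mathbf P_s=x_{-v_s}(y_s^{-1})\alpha_{v_s}^\vee(y_s)$. Move the torus factors to the right, where they contribute $m$. Then apply $[\theta_{r+1}]^{-1}$. By (1), this gives
$$F=m\,\Delta_\lambda\big(\bar u_{r+1}\,x_{-v_r}(Z_r)\cdots x_{-v_p}(Z_p)\big),\qquad Z_s=\prod_{s\le n\le r,\ v_n=v_s}z_n. \tag{10}$$
The factor after $m$ is a polynomial in the $Z_s$ and in finitely many coordinates of $\bar u_{r+1}$. It equals $1$ when all $Z_s$ vanish. Each $Z_s$ is divisible by some $z_n$ with $n^+>r$. Lemma 4(b) now proves the second assertion.

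**Step 2: truncation.** For a string that does not meet $\{y_s\}$, the condition defining $\mathcal K(m)$ holds trivially. So fix a vertex $v$ and let $\Sigma=\{y_s:v_s=v\}$. Grade $m\,\mathbb C[z^{\pm1}]$ by the total degree in the $z_s$ with $v_s\ne v$, and call this the *level*.

Fix $d$, and take $n\ge r+dH$. Solve (8) downwards from $\bar u_{n+1}=x_v(\xi)$, with $\xi$ an indeterminate. By (10), the resulting minor is $m\,G(\xi)$ with $G\in\mathbb C[z][\xi]$. Put $F^{(n)}=m\,G(0)$. Lemma 3 gives two facts:

- $F^{(n)}$ agrees with $F$ in all levels below $d$;
- $G'(0)\in\mathfrak m_v^d$.

In particular, each level component of $F$ is a Laurent polynomial.

**Step 3: variation.** For the positions $s$ of colour $v$, define $\psi_s$ by $\psi_{s^+}=z_s^{-1}\psi_s$, with one value equal to $1$. The derivation
$$\partial_v=\sum_{v_s=v}\psi_s\,y_s\frac{\partial}{\partial y_s}$$
preserves levels. Put $\rho_s=\theta_{s,v}\psi_{s(v)}$. For $\varepsilon^2=0$, put $y_s'=y_s+\varepsilon\,\partial_vy_s$. Then
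$$x_v(\varepsilon\rho_{s+1})\,P_{v_s}(y_s)=P_{v_s}(y_s')\,x_v(\varepsilon\rho_s). \tag{11}$$
This is the variation used in [Z]. For $v_s\neq v$ it follows from $x_v(c)P_{v'}(y)=P_{v'}(y)x_v(y^{-a(v,v')}c)$. For $v_s=v$ it follows from $x_v(\varepsilon c)P_v(y)=P_v(y+\varepsilon c)x_v(\varepsilon c/y^2)$, because $\rho_{s+1}=y_s\psi_s$ and $\rho_s=\psi_s/y_s$.

Let $(u_s)_{s\le n+1}$ solve (8) with $u_{n+1}=x_v(\varepsilon\rho_{n+1})$. By (11), the elements $u_sx_v(-\varepsilon\rho_s)$ solve (8) for the variables $y'$. They have terminal value $1$ and give the same $T_s$. Hence $F^{(n)}(y')=m\,G(\varepsilon\psi)$, where $\psi=\psi_{(n+1)(v)}$. Equivalently,
$$\partial_vF^{(n)}=\psi\,m\,G'(0).$$
All terms on the right have level at least $d$. Since $d$ is arbitrary, $\partial_v$ kills every level component of $F$.

**Step 4: the kernel.** Rescale the variables of colour $v$ by monomials in the variables of other colours, so that the new variables $\tilde y_s$ satisfy $z_s=(\tilde y_s\tilde y_{s^+})^{-1}$. This can be done recursively along the string.

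By (F2), $\ker\partial_v$ is generated by the $y_s(1+z_s)$ with $v_s=v$, over the Laurent polynomials in the other colours. So it is spanned by the $E_\Sigma(m')$. Expand each level component of $F$ in this way and use the observation in §5.1. Since degree is at least level, only finitely many terms occur in each degree. Hence $F\in\mathcal K(m)$. ∎

## 6. The modules $L(m)$

Fix a dominant monomial $m$. Let $\mathcal F$ be the free algebra on the $f_{i,n}$, graded by $\mathbb N^I$. Write $\alpha_i$ for the degree of $f_{i,n}$ in this section.

Let the $f_{i,n}$ act on $\mathcal F$ by left multiplication. Put $e_{i,n}1=0$ and $\phi_j^\pm1=\Psi_j(m)1$. The second relation in (3) and relation (4) then define operators $\phi_j^\pm$ and $e_{i,n}$ on $\mathcal F$. The first relation in (3) also holds. Indeed, $\phi_j^\pm e_i(Q)(\phi_j^\pm)^{-1}$ and $e_i(\gamma_{ji}(tw)Q)$ both kill $1$, and they have the same commutator with every $f_k(Q')$.

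So $\mathcal F$ is a $U$-module. We define $L=L(m)$ as its quotient by the largest proper graded submodule. A vector of positive degree in $L$ that is killed by all $e_{i,n}$ is zero. The anti-involution that exchanges $e_{i,n}$ with $f_{i,n}$ and fixes the $\phi_j^\pm$ gives a nondegenerate contravariant form on $L$.

**Lemma 6.** *Each graded piece $L_\beta$ is finite-dimensional and is a sum of spaces $L_{m'}$ with $m'\in m\mathcal A$. Moreover,*
$$f_{i,n}L_{m'}\subset\sum_bL_{m'A_{i,b}^{-1}}.$$

*Proof.* We use induction on $\beta$, and prove two more statements along the way:

- on $L_\beta$, the series $\phi_j^\pm(t)$ are the two expansions of one rational function $\phi_j(t)$;
- some nonzero ideal $\mathfrak q_\beta\subset\mathbb C[w^{\pm1}]$ satisfies $f_i(\mathfrak q_\beta)L_\beta=0$ for all $i$.

For $\beta\ne0$, the map
$$\bigoplus_i\big(\mathbb C[w^{\pm1}]/\mathfrak q_{\beta-\alpha_i}\big)\otimes L_{\beta-\alpha_i}\to L_\beta,\qquad Q\otimes x\mapsto f_i(Q)x,$$
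is surjective. By (3), it intertwines $\gamma_{ji}(tw)^{-1}\otimes\phi_j(t)$ with $\phi_j^\pm(t)$. Since $\gamma_{ji}(tb)=\Psi_j(A_{i,b})(t)$, this proves finite-dimensionality, rationality and the claims about eigenvalues. For $\beta=0$ these are clear.

Now choose a nonzero ideal $\mathfrak q_\beta$ contained in all the $\mathfrak q_{\beta-\alpha_j}$, such that $Q(w)\phi_i(1/w)$ is a Laurent polynomial on $L_\beta$ for all $i$ and all $Q\in\mathfrak q_\beta$. By (4), every $e_{j,n}$ kills $f_i(\mathfrak q_\beta)L_\beta$. So this space is zero. ∎

**Lemma 7.** *For $i\ne j$ we have $\gamma_{ji}(t)\gamma_{ij}(1/t)=1$.*

*Proof.* We may assume $i<j$. Put $a_l=a(j,\sigma^li)$ and $\langle l\rangle=q^{-l}-q^{l-o_i-o_j}t$. From (2),
$$\gamma_{ji}(t)=\prod_{l=1}^{o_i}\Big(\frac{\langle l\rangle}{\langle l+o_j\rangle}\Big)^{a_l},\qquad \gamma_{ij}(1/t)=\prod_{l=1}^{o_j}\Big(\frac{\langle l+o_i\rangle}{\langle l\rangle}\Big)^{a_l}.$$
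The sequence $a_l$ has both $o_i$ and $o_j$ as periods. So in the product, the numerator and the denominator both equal $\prod_{l=1}^{o_i+o_j}\langle l\rangle^{a_l}$. ∎

The next lemma uses the shuffle-algebra method of Feigin–Odesskii and Enriquez; see [Ne].

**Lemma 8.** (a) *For each $i$, the operators $e_{i,n},f_{i,n},\phi_i^\pm$ define an action of $U_{q_i}(L\mathfrak{sl}_2)$ on $L$.*

(b) *Let $j\ne i$, $\nu=-C_{ij}$ and $f=f_{i,0}$. There are nonzero constants $c_k$ such that, for all $n$,*
$$\sum_{k=0}^{\nu+1}c_kf^kf_{j,n}f^{\nu+1-k}=0\quad\text{on }L.$$

*Proof.* Put $\zeta_{ii}(w,w')=(w-q_i^2w')/(w-w')$. For $j<i$, put $\zeta_{ji}(w,w')=\gamma_{ji}(w'/w)^{-1}$ and $\zeta_{ij}=1$. By Lemma 7, and by direct calculation when $i=j$,
$$\zeta_{ji}(w,w')/\zeta_{ij}(w',w)=\gamma_{ji}(w'/w)^{-1}\qquad\text{for all }i,j. \tag{12}$$

In degree $\beta$, fix $\beta_i$ variables of type $i$ for each $i$. Define a linear map $\Pi$ from $\mathcal F_\beta$ to rational functions by
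$$\Pi\big(f_{i_1}(Q_1)\cdots f_{i_n}(Q_n)\big)=\sum\ \prod_kQ_k(w_k)\prod_{k<k'}\zeta_{i_ki_{k'}}(w_k,w_{k'}).$$
The sum runs over all orderings $(w_1,\dots,w_n)$ of the variables in which $w_k$ has type $i_k$.

The function $\Pi(\mathbf f\mathbf f')$ is a sum, over splittings of the variables, of $\Pi(\mathbf f)\Pi(\mathbf f')$ times $\zeta$-factors. So $\ker\Pi$ is a two-sided ideal. It is stable under the $\phi_j^\pm$, which multiply $\Pi$ by symmetric functions. By (3), (4) and (12),
$$\Pi(e_j(Q)\cdot\mathbf f)=\frac{\mathrm{CT}_{w=\infty}-\mathrm{CT}_{w=0}}{q_j-q_j^{-1}}\left(\frac{Q(w)\,\Psi_j(m)(1/w)\,\Pi(\mathbf f)}{\prod_{w'}\zeta_{i'j}(w',w)}\right).$$
Here $w$ is one variable of type $j$, and $w'$ runs over the other variables, with $i'$ the type of $w'$. The constant terms are those of the expansions at $w=\infty$ and $w=0$.

Thus $\ker\Pi$ is a proper graded submodule of $\mathcal F$. Since it is also a right ideal, its elements act by zero on $L$.

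(a) Put $\kappa=q_i^2$. The relation still needed for the $f_{i,n}$ is the vanishing of
$$\kappa f_{i,n+1}f_{i,n'}-f_{i,n}f_{i,n'+1}+(n\leftrightarrow n').$$
This element lies in $\ker\Pi$, because $(\kappa w-w')\zeta_{ii}(w,w')$ is antisymmetric. The relation for the $e_{i,n}$ follows by contravariance.

(b) Put $[k]!=\prod_{l=1}^k(1-\kappa^l)/(1-\kappa)$. The identity [M, III (1.4)] says that $\Pi(f^k)=[k]!$. Define
$$G_{h,\nu}(\eta)=\sum_{S\subset\{1,\dots,h\}}(-\eta)^{|S|}\kappa^{\binom{|S|}2}\prod_{k\in S,\ k'\notin S}\frac{w_k-\kappa w_{k'}}{w_k-w_{k'}}\ \prod_{k\in S}\prod_{l=1}^{\nu}\frac{\kappa w_k-b_l}{w_k-b_l}.$$
This is a sum of Kajihara–Noumi type. We claim that
$$G_{h,\nu}(\kappa^{-d})=0\qquad\text{for }\nu\le d<h.$$

For $\nu=0$, the identity $\Pi(f^kf^{h-k})=[h]!$ shows that the first product sums to $[h]!/([k]![h-k]!)$ over the subsets with $|S|=k$. The q-binomial theorem then gives $G_{h,0}(\eta)=\prod_{d=0}^{h-1}(1-\eta\kappa^d)$.

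For $\nu>0$, regard $G_{h,\nu}(\eta)$ as a function of $b_\nu$. Its value at infinity is $G_{h,\nu-1}(\eta)$. Its poles are simple and lie at the $w_k$. The residue at $w_k$ comes from the subsets containing $k$. It is a multiple of $G_{h-1,\nu-1}(\kappa\eta)$ in the remaining variables. At $\eta=\kappa^{-d}$ all of these vanish by induction, which proves the claim.

The $Y_i$-part of $A_{j,1}^{-1}$ is a product of $\nu$ variables. So (12) gives
$$\frac{\zeta_{ij}(w_k,w)}{\zeta_{ji}(w,w_k)}=q_i^{-\nu}\prod_{l=1}^\nu\frac{\kappa w_k-b_l}{w_k-b_l},$$
where the $b_l$ are constant multiples of $w$. Take
$$c_k=\frac{(-1)^k\kappa^{\binom k2}q_i^{-\nu k}}{[k]!\,[\nu+1-k]!}.$$
Then $\Pi$ sends the sum in (b) to $w^n\prod_k\zeta_{ji}(w,w_k)\cdot G_{\nu+1,\nu}(\kappa^{-\nu})$, which is zero. ∎

**Proposition 9.** *We have $\chi_q(L(m))\in\mathcal K(m)$.*

*Proof.* Fix $i$, and write $U_i=U_{q_i}(L\mathfrak{sl}_2)$. For degree reasons, every $e_{j,n}$ with $j\ne i$ kills $U_i\mathbf 1$. So $U_i\mathbf 1$ has no singular vector of positive degree, and it is a simple $U_i$-module. It is finite-dimensional by (F1).

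Let $L'$ be the space of vectors killed by a power of $f=f_{i,0}$. It contains $\mathbf 1$. For $j\neq i$, Lemma 8(b) expresses $f^hf_{j,n}$ as a combination of the $f^kf_{j,n}f^{h-k}$ with $k\le\nu$. So $L'$ is stable under $f_{j,n}$.

In $U_i$, the Drinfeld generators $h_{\pm1}$ satisfy $[h_{\pm1},f_{i,n}]\in\mathbb C^\times f_{i,n\pm1}$. Also $f$ commutes with $f_{i,\pm1}$ up to a scalar. So $[h_{\pm1},f^k]\in\mathbb Cf_{i,\pm1}f^{k-1}$. Thus $L'$ is stable under $h_{\pm1}$, and hence under all $f_{i,n}$. Therefore $L'=L$.

It follows that each sum $\bigoplus_{n\in\mathbb Z}L_{\beta+n\alpha_i}$ is an integrable $U_{q_i}(\mathfrak{sl}_2)$-module whose weights are bounded above. By Lemma 6 it is finite-dimensional.

For $\mathbf a\in\mathcal A$ with no factor $A_{i,b}^{-1}$, let $L^{\mathbf a}$ be the sum of the $L_{m'}$ with $m'$ in the coset $m\mathbf a\langle A_{i,b}:b\in\mathbb C^\times\rangle$. These spaces are finite-dimensional and mutually orthogonal, and they span $L$. They are stable under the $f_{i,n}$ by Lemma 6, and hence under the adjoint operators $e_{i,n}$. So they are $U_i$-modules.

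Setting $Y_{j,b}=1$ for all $j\ne i$ is injective on the coset. It sends the character of $L^{\mathbf a}$ to its $\mathfrak{sl}_2$ q-character. Expand the latter by (F1), keep the terms in the image coset, and lift them. This writes the character of $L^{\mathbf a}$ as a finite combination of expressions
$$m'\prod_b\big(1+A_{i,bq_i}^{-1}\big)^{m'_{i,b}},\qquad\text{with all }m'_{i,b}\ge0.$$
For a string $\Sigma$ at $i$, each such expression is a sum of terms $E_\Sigma(m'')$. Indeed, if $Y_{i,b}\notin\Sigma$, then $A_{i,bq_i}$ contains no variable of $\Sigma$. Summing over $\mathbf a$ and using the observation in §5.1 proves the proposition. ∎

## 7. Proofs of (ii), (iii) and Corollary B

**Proof of (ii).** By Lemma 4(a) and Propositions 5 and 9, it suffices to show that $m$ is the only dominant monomial of $\chi_q(L(m))$. We argue as Nakajima and Hernandez do for KR modules [Na, H2].

The simple module $U_i\mathbf 1$ is a subquotient of a tensor product of $\mathfrak{sl}_2$ KR modules. This product has $\lambda_v$ factors of highest monomial $\prod_{p\le s\le r,\,v_s=v}y_s$, for each $v$ in the orbit of $i$. By (F1), every monomial of degree one in $\chi_q(L(m))$ therefore has the form $mz_s$ with $s\le r<s^+$.

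By Lemma 6, every monomial of positive degree lies in $mz_s\mathcal A$ for such an $s$. By Lemma 4(b), it is not dominant. ∎

**Proof of (iii).** For a dominant monomial $m'=\prod y_s^{n_s}$, put $T^{m'}=\prod T_s^{n_s}$. By (ii), this series lies in $\mathcal K(m')$, has integer coefficients, and has highest term $m'$. The highest terms are distinct, so the $T^{m'}$ are linearly independent. The same holds for the $\chi_q(L(m'))$.

Fix a dominant monomial $m$ in the $y_s$. By Lemma 4(b), the set $\mathcal D$ of dominant monomials in $m\mathcal A$ is finite and involves only the $y_s$. By Lemma 4(a), taking dominant coefficients embeds $\mathcal K(m)$ in $\mathbb C^{\mathcal D}$.

Under this embedding, the two families $(T^{m'})_{m'\in\mathcal D}$ and $(\chi_q(L(m')))_{m'\in\mathcal D}$ both give unitriangular integer matrices. So they have the same $\mathbb Z$-span. ∎

**Proof of Corollary B.** We use the Fomin–Zelevinsky minor identity [FZ], whose proof we recall. Write $\Delta=\Delta_{\omega_v}$, $\mathbf v=\mathbf v_{\omega_v}$ and $\dot\tau=\dot\tau_v$. The vector
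$$\Omega=\mathbf v\otimes\mathsf f_v\mathbf v-\mathsf f_v\mathbf v\otimes\mathbf v$$
is a highest vector of weight $\lambda=-\sum_{v'\ne v}a(v',v)\omega_{v'}$. It generates a copy of $V(\lambda)$.

Take the coefficient of $\mathbf v\otimes\mathsf f_v\mathbf v$ in $g\Omega$, for $g=\mathbf X_r\cdots\mathbf X_p$. Since $\mathsf f_v\mathbf v=\dot\tau\mathbf v=-\dot\tau^{-1}\mathbf v$, we get
$$\Delta(\dot\tau^{-1}g)\,\Delta(g\dot\tau^{-1})-\Delta(g)\,\Delta(\dot\tau^{-1}g\dot\tau^{-1})=\Delta_\lambda(g)=\prod_{v'\ne v}\Delta_{\omega_{v'}}(g)^{-a(v',v)}.$$
The factor $\dot\tau^{-1}\mathbf X_r=x_{-v}(-T_r)$ can be dropped on the left inside $\Delta$. The factor $\mathbf X_p\dot\tau^{-1}=x_v(T_p)$ can be dropped on the right. Now apply (ii) to every term. ∎

## 8. Proof of (iv)

For $s>r$, put $\beta_s=\tau_{v_{r+1}}\cdots\tau_{v_{s-1}}(\alpha_{v_s})$. The word $v_{r+1},\dots,v_n$ is reduced exactly when $\beta_{r+1},\dots,\beta_n$ are all positive.

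Since $X_v(T)=\dot\tau_vx_{-v}(-T)$, a reduced word gives
$$\mathbf X_n\cdots\mathbf X_{r+1}=\dot w_n\,n_-, \tag{13}$$
where $n_-$ is a product of elements of the negative root subgroups for the roots $-\beta_s$.

Solve (8) downwards from $u_{n+1}=1$. Then $\mathbf P_n\cdots\mathbf P_p=\mathbf X_n\cdots\mathbf X_pu_p$. By (13), for a reduced word,
$$\Delta_\lambda(\dot w_n^{-1}\mathbf P_n\cdots\mathbf P_p)=F^{(n)}, \tag{14}$$
with $F^{(n)}$ as in the proof of Proposition 5. We know that $F^{(n)}$ tends to $F=\chi_q(L(m))$. So (6) follows from the next lemma. For $\sigma=1$ the lemma is due to Kleiner–Pelley [KlP]; see also Speyer [S].

**Lemma 10.** *If $C$ is indecomposable of infinite type, then the word $v_{r+1},v_{r+2},\dots$ is reduced.*

*Proof.* The roots $\beta_s$ at the first occurrences of the colours form a basis of the root lattice. The others are determined by
$$\beta_s+\beta_{s^+}=-\sum_{s<n<s^+}a(v_n,v_s)\,\beta_n. \tag{15}$$

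For $t\ge0$, define a nonnegative matrix $K(t)$ with zero diagonal by
$$K(t)_{ij}=-\frac1{1+t^{o_i}}\sum_{l\in J_{ij}}a(j,\sigma^li)\,t^l\qquad(j\ne i).$$
The matrix $K(0)$ is strictly triangular, so its spectral radius is $0$. The matrix $K(1)=\mathrm{Id}-C^{\mathsf T}/2$ has spectral radius at least $1$, because $C$ is symmetrizable and not of finite type. So $K(t)$ has spectral radius $1$ for some $t\in(0,1]$.

This $K(t)$ is irreducible. By the Perron–Frobenius theorem it fixes a vector $(c_i)$ with positive entries. Attach the number $c_it^k$ to the position of $(i,k)$. These numbers satisfy the recurrence (15). Hence some linear form on the root lattice is positive on every $\beta_s$.

If the word were not reduced, the first negative $\beta_s$ would equal $-\beta_n$ for some $n<s$. This contradicts the positivity of the linear form. ∎

Finally, let $\Gamma$ be of type ADE. By Lemma 2, interchanging two adjacent commuting letters, together with their variables, leaves every $T_s$ unchanged. It changes only the element $u_s$ between the two letters. By (F3), applied to $\sigma^{-1}$, we may therefore assume that $v_{r+1},\dots,v_n$ is a reduced word for $w_0$.

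Take any solution of (8) over any commutative $\mathbb C$-algebra $D$. Let $N_-$ be the opposite unipotent group. Then (13) gives
$$\dot w_n^{-1}\mathbf P_n\cdots\mathbf P_{r+1}=(\dot w_n^{-1}u_{n+1}^{-1}\dot w_n)\,n_-\,u_{r+1}\in N_-(D)\,u_{r+1}.$$
Since $N_-\cap N=\{1\}$, the element $u_{r+1}$ does not depend on $u_{n+1}$.

This holds for every $r$. So the solution of (8) is unique over every $D$. It is given by Laurent polynomials in the $y_s$, so it also exists over every $D$ by specialization. Moreover $F=F^{(n)}$, and (14) completes the proof. ∎

**The formula written out.** The factor $P_v(y)$ acts on a vector of weight $\mu$ as $\sum_ky^{\langle\mu,\alpha_v^\vee\rangle-k}\mathsf f_v^k/k!$. So the minor in (6) equals
$$\sum_{k_p,\dots,k_n\ge0}c(k)\prod_{s=p}^ny_s^{\,\lambda_{v_s}-k_s-\sum_{p\le s'<s}k_{s'}a(v_{s'},v_s)},$$
where $c(k)$ is the coefficient of the extremal vector $\dot w_n\mathbf v_\lambda$ in
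$$\frac{\mathsf f_{v_n}^{k_n}}{k_n!}\cdots\frac{\mathsf f_{v_p}^{k_p}}{k_p!}\,\mathbf v_\lambda.$$
This is a sum over trails in the sense of Berenstein and Zelevinsky [BZ].

For example, type $B_2$ comes from $\Gamma=A_3$ with its involution. Take $\lambda=\omega_2$ and $p=r=0$. The colours at positions $0,\dots,6$ are $2,1,2,3,2,1,2$. Exactly four subwords equal $2132$ or $2312$, and they give
$$y_{2,0}+\frac{y_{1,0}}{y_{2,1}}+\frac{y_{2,2}}{y_{1,2}}+\frac1{y_{2,3}}.$$
This is the four-term character computed by matrix reduction in [Z, §8].
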